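\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ga}{\Gamma}
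\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\vth}{\vartheta}
\newcommand{\vp}{\varphi}
\renewcommand{\k}{\kappa}
\renewcommand{\t}{\tau}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ht}{\operatorname{ht}}
\allowdisplaybreaks

\title[Poincar\'e series for mixed mock modular forms]{Poincar\'e series and exact formulas for mixed mock modular forms of arbitrary weight and depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Poincar\'e series for mixed mock modular forms of any real weight and any depth whose shadows are cusp forms of weight less than $2$. We deduce Rademacher-type exact formulas for their coefficients. The proof rests on an estimate for products of automorphic functions along closed horocycles of different heights, which holds for all unitary multipliers.
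\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p(n)$ count the {\it partitions} of $n$, that is, the ways of writing $n$ as an unordered sum of positive integers. Up to a power of $q$, its generating function is a modular form of weight $-\frac12$. Refining the Circle Method of Hardy and Ramanujan, Rademacher \cite{Ra} proved that
\[
p(n)=\frac{2\pi}{(24n-1)^{\frac34}}\sum_{c\ge1}\frac{A_c(n)}{c}I_{\frac32}\left(\frac{\pi\sqrt{24n-1}}{6c}\right),
\]
with a Kloosterman sum $A_c(n)$ and a Bessel function $I_{3/2}$. Such formulas are explained by {\it Poincar\'e series}, which rebuild a modular form by averaging its principal part over the modular group (see \cite{CD,Ni,Pr}). Thanks to Zwegers \cite{Zw}, this also applies to mock theta functions. It is how Bringmann and Ono \cite{BO} proved the exact formula for the coefficients of Ramanujan's function $f(q)$.

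Much less is known for {\it mixed mock modular forms}, such as products of mock theta functions and modular forms. An example, found by Andrews \cite{An}, is the generating function $G_2(q)$ for partitions without sequences. Exact formulas were obtained in negative weight by Bringmann and Manschot \cite{BMa}, Ferrari and Reys \cite{FR}, and, in depth two, Bringmann and Nazaroglu \cite{BN1}. Building on \cite{BM}, Bridges and Bringmann \cite{BB} reached weight $0$ for $G_2(q)$. Further examples are in \cite{JU,Rau}. Bridges and Bringmann asked for methods that work in weight $\frac12$, and named the lack of a theory of Poincar\'e series for mixed mock modular forms as the obstacle. In this paper we develop such a theory in every real weight and every depth.

We need some notation. Let $e(z):=e^{2\pi iz}$, $\t=x+iy\in\HH$, $q:=e(\t)$, $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Ga:=\mathrm{SL}_2(\Z)$, $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $\Ga_\infty:=\pm\langle T\rangle$. Put $[z]^\alpha:=(-iz)^\alpha$, with the principal branch. A {\it system} consists of real weights $\k_0>\dots>\k_D$, unitary multipliers $\chi_j$ of weight $\k_j$ on finite-dimensional spaces $V_j$, and {\it shadows} $\vth_{jl}$ for $j<l$. The shadow $\vth_{jl}$ is a $\operatorname{Hom}(V_l,V_j)$-valued cusp form on the lower half-plane, with\footnote{For $\im(w)<0$ we let $(cw+d)^\alpha$ be the complex conjugate of $(c\bar w+d)^\alpha$.}
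\[
\vth_{jl}(\g w)=(cw+d)^{2-\k_j+\k_l}\chi_j(\g)\vth_{jl}(w)\chi_l(\g)^{-1}.
\]
Let $A(\t,w)$ be the strictly upper triangular block matrix with entries $[\t-w]^{\k_l-\k_j}\vth_{jl}(w)$. A mixed mock modular form for the system is a vector $F=(F_j)$ of holomorphic functions $F_j(\t)=\sum_{n\gg-\infty}a_j(n)q^n$ whose {\it completion}, defined recursively by
\begin{equation}\label{E:comp}
\widehat F(\t,w)=F(\t)+\int_{-i\infty}^wA(\t,u)\widehat F(\t,u)\,du,
\end{equation}
is invariant under $(\widehat F|\g)_j(\t,w):=\chi_j(\g)^{-1}(c\t+d)^{-\k_j}\widehat F_j(\g\t,\g w)$ for all $\g\in\Ga$.

Then $F_0$ has weight $\k_0$ and depth at most $D$ in the usual sense (see \cite{BN2,DMZ}). Systems may be tensored and induced from subgroups of finite index. Hence every product of Ramanujan's mock theta functions and weakly holomorphic modular forms is, up to a power of $q$, a coordinate of some $F_0$.

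Already for $D=0$, Poincar\'e series are in general only harmonic Maass forms. We therefore let $\CH$ be the larger space obtained by allowing an extra term
\[
h^\natural(\t,u):=\big([\t-u]^{-\k_j}h_j(u)\big)_j
\]
in the integrand of \eqref{E:comp}. Here $h_j$ is any holomorphic modular form on the lower half-plane with weight $2-\k_j$, multiplier $\chi_j$, and finite Petersson norm.

Let $\Pi_n$ be the projection of $V_j$ onto the $e(n)$-eigenspace of $\chi_j(T)$. A {\it datum} $\fp$ is a vector of finite sums $\fp_j(\t)=\sum_m\fa_j(m)q^m$ with $\fa_j(m)\in\Pi_mV_j$, where only $m<0$ is allowed if $\k_j\le1$. For instance, the {\it principal part} of $F$, formed by its negative powers of $q$, is a datum. Let $B$ be the solution of \eqref{E:comp} with $\fp$ in place of $F$. We define the {\it seed} $\Phi=(\Phi_j)$ by
\begin{equation}\label{E:seed}
\Phi_j(\t,w):=\begin{cases}
\displaystyle\frac1{2\pi i}\int_{\R+iy_*}B_j(z,w)\frac{[\t-w]^{1-\k_j}}{[z-w]^{1-\k_j}}\frac{dz}{\t-z}&\text{if }\k_j<1,\\[12pt]
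\displaystyle\fp_j(\t)+\sum_{l>j}\int_{-i\infty}^wA_{jl}(\t,u)\Phi_l(\t,u)\,du&\text{if }\k_j\ge1,
\end{cases}
\end{equation}
with any $y_*>\max(0,\im(\t))$. The Poincar\'e series of $\fp$ is
\[
\CP(\t,s):=\sum_{\g\in\Ga_\infty\backslash\Ga}\im(\g\t)^s(\Phi|\g)(\t,\bar\t)\qquad(\re(s)>1).
\]
For a small $\delta>0$, depending only on the system, set
\[
\Omega:=\begin{cases}\{\re(s)>-\delta\}&\text{if no }\k_j\text{ equals }1,\\ \{\re(s)>0\}\cup\{|s|<\delta\}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{T:P}
For every system, the following hold.
\begin{enumerate}
\item For every datum $\fp$, the series $\CP(\t,s)$ continues holomorphically to $\Omega$ as a distribution in $\t$. We have $\CP(\t,0)=\widehat F_\fp(\t,\bar\t)$ for some $F_\fp\in\CH$ with the same principal part as $\fp$.
\item The forms $F_\fp$ make up a subspace of $\CH$ of codimension at most $\sum_{0\le\k_j\le1}\dim M_{\k_j}(\chi_j)$, where $M_\k(\chi)$ is the space of holomorphic modular forms. The elements of $\CH$ without principal part form a finite-dimensional space.
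\end{enumerate}
\end{theorem}

In particular, every mixed mock modular form for the system is a Poincar\'e series if the spaces $M_{\k_j}(\chi_j)$ with $0\le\k_j\le1$ vanish.

We next give the coefficients. Let $\mathcal C$ be the path $t+i(2-\frac{|t|}2)$, $t\in\R$. For $c\in\N$ and $n>0$, define
\begin{equation}\label{E:R}
R_{j,c}(n):=(ic)^{-\k_j}\sum_{d\,(\mathrm{mod}\,c)^*}e\left(\frac{nd}c\right)\Pi_n\chi_j(\g)^{-1}\int_{\mathcal C}[z]^{-\k_j}\Phi_j\left(\frac ac-\frac1{c^2z},\frac ac\right)e(-nz)\,dz.
\end{equation}
Here $d$ is coprime to $c$ and $\g$ has bottom row $(c,d)$. For $\alpha\in\Q$ we have $B_j(\alpha+\zeta,\alpha)=\int e(\xi\zeta)\,d\mu_{j,\alpha}(\xi)$, with the explicit measure \eqref{E:mu}. If $\k_j<1$, then \eqref{E:R} takes the familiar shape
\begin{equation}\label{E:Bessel}
R_{j,c}(n)=\frac{2\pi i^{-\k_j}}c\sum_{d\,(\mathrm{mod}\,c)^*}e\left(\frac{nd}c\right)\Pi_n\chi_j(\g)^{-1}\int_{\xi<0}\left(\frac{|\xi|}n\right)^{\frac{1-\k_j}2}I_{1-\k_j}\left(\frac{4\pi\sqrt{n|\xi|}}c\right)d\mu_{j,\frac ac}(\xi).
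\end{equation}
If all weights are at least $1$, then the same holds with the integral replaced by
\begin{equation}\label{E:BesselJ}
\int_\R\left(\frac n\xi\right)^{\frac{\k_j-1}2}J_{\k_j-1}\left(\frac{4\pi\sqrt{n\xi}}c\right)d\mu_{j,\frac ac}(\xi),
\end{equation}
whose integrand is read as an entire function of $\xi$.

We call a system {\it arithmetic} if its weights lie in $\frac12\Z$, its shadows are combinations of unary theta functions of weight $\frac32$, and each $\chi_j$ is the multiplier of $\eta^{2\k_j}$ times a representation with congruence kernel. Products of Ramanujan's mock theta functions and eta-quotients give arithmetic systems.

\begin{theorem}\label{T:R}
Let $n>0$. The series $\sum_{c\ge1}R_{j,c}(n)c^{-2s}$ continues holomorphically to $\Omega$, and the coefficients of $F_\fp$ are
\begin{equation}\label{E:exact}
a_j(n)=\fa_j(n)+\sum_{c\ge1}\frac{R_{j,c}(n)}{c^{2s}}\bigg|_{s=0}.
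\end{equation}
Suppose that no weight equals $1$. Then, for every $W\in C_c^\infty([0,\infty))$ with $W=1$ near $0$,
\begin{equation}\label{E:smooth}
a_j(n)=\fa_j(n)+\sum_{c\ge1}W\left(\frac cN\right)R_{j,c}(n)+O\left(N^{-\delta}\right)\qquad(N\to\infty).
\end{equation}
Moreover, $a_j(n)=\fa_j(n)+\sum_{c\ge1}R_{j,c}(n)$, with ordinary convergence, in each of the following cases.
\begin{enumerate}
\item No weight lies in $(0,2)$.
\item The system is arithmetic, no weight equals $1$, and $\fp$ has no constant term.
\end{enumerate}
\end{theorem}

Theorems \ref{T:P} and \ref{T:R} express the coefficients of any $F\in\CH$ through its principal part, up to a finite-dimensional space. In small weight this space is easy to describe.

\begin{corollary}\label{C:small}
Let $F$ be a mixed mock modular form of any depth, and let $\fp$ be its principal part. If $\k_0\le0$, then $a_0(n)=\sum_{c\ge1}R_{0,c}(n)$ for all $n>0$. If $\k_0=\frac12$ and the system is arithmetic, then the two sides differ by the coefficients of a form in $M_{1/2}(\chi_0)$.
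\end{corollary}

\begin{remarks}\leavevmode\newline
(1) Corollary \ref{C:small} applies to $G_2(q)^r$, which counts $r$-tuples of partitions without sequences and has weight $0$ for every $r$. The case $r=1$ is the subject of \cite{BB}. In weight $0$ we use no bounds for Kloosterman sums. Formula \eqref{E:exact} also applies to the system of $f(q)^r$, whose weights $\frac r2,\dots,\frac12,0$ lie on both sides of $1$ if $r\ge3$.\\
(2) For $D=0$ and weight $1$, the point $s=0$ lies on the critical line of Selberg's Kloosterman zeta function, where Maass forms produce poles. Thus \eqref{E:smooth} is not to be expected in that weight.\\
(3) We do not treat non-cuspidal shadows, such as those in \cite{BMa,BN1,BN2}, or shadows $\vth_{jl}$ of weight at least $2$.\\
(4) For $D=0$ the seeds \eqref{E:seed} are the classical ones \cite{CD,Ni}. If all weights exceed $2$, then $\CP(\t,0)$ converges absolutely and is close to Knopp's generalized Poincar\'e series \cite{Kn}; see also \cite{AMR}. Bringmann and Nazaroglu \cite{BN2} recently built certain forms of depth two by coupling two Eisenstein series.\\
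(5) The main step is Proposition \ref{P:main}. Multiple equidistribution of horocycles is known with some positive rate \cite{BG}, but we need the full spectral rate between each pair of consecutive heights. We obtain it from the differential equation method of Ratner and Burger \cite{Bu,Rat}, using norms in the spirit of Liverani \cite{Li}. The only representations that decay too slowly come from holomorphic modular forms, and we show that these do not contribute.
\end{remarks}

Section \ref{S:pre} collects facts on Eichler integrals and spectral theory. We study the seeds in Section \ref{S:seed} and prove the horocycle estimate in Section \ref{S:horo}. Theorem \ref{T:P} is proved in Section \ref{S:P}, and the exact formulas in Section \ref{S:R}.

\section{Preliminaries}\label{S:pre}

Implied constants may depend on the system, on $\fp$, on $n$, and on $\e$. The letter $C$ denotes a constant which may vary from line to line. We set
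\[
\s_j:=\max\left(\frac{\k_j}2,1-\frac{\k_j}2\right),\qquad\s:=\min_j\s_j\ge\frac12,\qquad\CS:=\left\{\zeta\ne0:|\arg(-i\zeta)|\le\frac{3\pi}4\right\}.
\]

\subsection{Iterated Eichler integrals}

A {\it chain} is a sequence $j_0<\dots<j_r$ with $r\ge0$. Given a chain, we write $\vth_\nu:=\vth_{j_{\nu-1}j_\nu}$ and $k_\nu:=\k_{j_{\nu-1}}-\k_{j_\nu}>0$. The cusp form $\vth_\nu$ vanishes unless $k_\nu<2$, and
\begin{equation}\label{E:cusp}
\vth_\nu(x-iv)\ll v^{\frac{k_\nu}2-1}e^{-\frac vC}.
\end{equation}
We have $B=M\fp$, where $M$ is the unipotent solution of $\partial_wM=AM$ with $M(\t,-i\infty)=1$. Explicitly,
\begin{equation}\label{E:M}
M_{jl}(w+\zeta,w)=\sum_{j=j_0<\dots<j_r=l}i^r\int_{0<v_1<\dots<v_r}\prod_{\nu=1}^r\vth_\nu(w-iv_\nu)[\zeta+iv_\nu]^{-k_\nu}dv_\nu.
\end{equation}
Note that $|\zeta+iv|\asymp|\zeta|+v$ for $\zeta\in\CS$. By \eqref{E:cusp}, $M^{\pm1}$ is therefore continuous for $\im(w)\le0$ and $\zeta\in\CS$, and bounded if also $|\zeta|\ge1$.

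We have $[\zeta+iv]^{-k}=\int e(\xi\zeta)\,dm_{k,v}(\xi)$ for $\zeta\in\HH$, where $dm_{k,v}:=\frac{(2\pi)^k}{\Ga(k)}\xi^{k-1}e^{-2\pi v\xi}d\xi$ on $\xi>0$. Hence, with $\delta_m$ the Dirac measure at $m$,
\begin{equation}\label{E:mu}
\mu_{j,\alpha}=\sum_{j=j_0<\dots<j_r}\sum_mi^re(m\alpha)\int_{0<v_1<\dots<v_r}\left(\prod_{\nu=1}^r\vth_\nu(\alpha-iv_\nu)\right)\fa_{j_r}(m)\,\big(\delta_m*m_{k_1,v_1}*\dots*m_{k_r,v_r}\big)\,dv.
\end{equation}
This is a finite measure, because cusp forms decay rapidly at $\alpha\in\Q$.

If $\partial_w\Xi=A\Xi+h^\natural$ for some vector $h$ of functions of $w$, then $\Xi|\g$ satisfies the same equation with $(h|\g)_j(w):=\chi_j(\g)^{-1}(cw+d)^{\k_j-2}h_j(\g w)$ in place of $h_j$. Variation of constants gives
\begin{equation}\label{E:var}
M(\t,w)^{-1}\Xi(\t,w)=\Xi(\t,-i\infty)+\int_{-i\infty}^wM(\t,u)^{-1}h^\natural(\t,u)\,du
\end{equation}
whenever the integral converges.

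\subsection{Functions on the universal cover}

Let $G$ be the universal cover of $\mathrm{SL}_2(\R)$, with Iwasawa coordinates $\mathsf n(x)\mathsf a(y)\mathsf k(\theta)$. Let $\widetilde\Ga$ and $\widetilde\Ga_\infty$ be the preimages of $\Ga$ and $\Ga_\infty$. We abbreviate $\vp(x,y):=\vp(\mathsf n(x)\mathsf a(y))$. A function $f$ of weight $\k$ lifts to $y^{\k/2}f(x+iy)e^{i\k\theta}$, which has {\it $K$-type} $\k$. In this way $\chi_j$ becomes a unitary representation of $\widetilde\Ga$.

Let $L_j$ be the Hilbert space of square-integrable row vectors $\vp$ with $\vp(\g g)=\vp(g)\chi_j(\g)^{-1}$, on which $G$ acts by right translation. Its $K$-types lie in $-\k_j+2\Z$. With $k=\k_j-\k_l$, the shadows lift to
\[
\Theta_{jl}:=y^{1-\frac k2}\vth_{jl}(x-iy)e^{i(k-2)\theta},
\]
and $\vp\mapsto\vp\Theta_{jl}$ maps $L_j$ to $L_l$. Put $\Ht(g):=\max_\g\im(\g gi)$. All derivatives of $\Theta_{jl}$ decay faster than any power of $\Ht(g)$.

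The {\it frequencies} of a function are the real $m$ for which $e(mx)$ occurs in its Fourier expansion under $g\mapsto\mathsf n(x)g$, or under $(\t,w)\mapsto(\t+x,w+x)$. Every right translate of $\Theta_{jl}$ has only negative frequencies. Since $\Theta_{jl}$ is a highest weight vector, these translates have only $K$-types $\le k-2$.

Let $X:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $H:=\frac12\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and $Y:=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so that the Casimir operator is $\Lambda=H-H^2-XY$. We write $S_p(v)$ and $C_p(v)$ for the largest $L^2$-norm and the largest sup-norm of the derivatives of $v$ of order at most $p$. Sobolev's inequality reads
\begin{equation}\label{E:Sob}
v(g)\ll\Ht(g)^{\frac12}S_2(v).
\end{equation}
For $\psi$ supported in $(-1,1)$, define
\[
U_tv(g):=v\left(g\,\mathsf a(e^{-t})\right),\qquad\CN_\psi v(g):=\int_\R\psi(x)v(g\,\mathsf n(x))\,dx.
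\]
A direct computation gives
\begin{equation}\label{E:comm}
\begin{gathered}
U_tX=e^{-t}XU_t,\qquad HU_t=U_tH,\qquad YU_t=e^{-t}U_tY,\qquad X\CN_\psi=\CN_\psi X=-\CN_{\psi'},\\
H\CN_\psi=\CN_\psi H-\CN_{(x\psi)'},\qquad Y\CN_\psi=\CN_\psi Y-2\CN_{x\psi}H+\CN_{(x^2\psi)'}.
\end{gathered}
\end{equation}

\subsection{Spectral theory}

If $1\le\k_j\le2$, then let $E_j^+\subset L_j$ be the subrepresentation generated by the lowest weight vectors of $K$-type $2-\k_j$. If $0\le\k_j\le1$, then let $E_j^-$ be generated by the highest weight vectors of $K$-type $-\k_j$. In all other cases put $E_j^\pm:=0$. The generators are lifts of holomorphic and antiholomorphic modular forms, respectively. Thus $E_j^+$ has frequencies $\ge0$ and $K$-types $\ge2-\k_j$, while $E_j^-$ has frequencies $\le0$. We write $v=v^++v^-+v^\perp$ for the corresponding orthogonal decomposition, which commutes with $G$.

Suppose that $0\le\k_j\le2$ and put $\lambda:=\min(\k_j,2-\k_j)$, so that $1-\s_j=\frac\lambda2$. Split the complement of $E_j^+\oplus E_j^-$ as $L'\oplus L''$, where $L'$ is generated by its vectors of $K$-type $\pm\lambda$. We use three standard facts. For the first and third see \cite{He,Ro}, and for the second see \cite{Pu}.
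\begin{enumerate}[label=\rm{(S\arabic*)}]
\item On the $K$-types $\pm\lambda$ we have $\Lambda\ge\frac\lambda2(1-\frac\lambda2)$, and the eigenfunctions attaining this bound are the generators of $E_j^\pm$. The eigenvalues form a discrete set, and the continuous spectrum lies in $[\frac14,\infty)$. Hence $\Lambda\ge\rho(1-\rho)$ on $L'$, with some $\rho\in(\frac\lambda2,\frac12)$ if $\lambda<1$, and with $\rho=\frac12$ if $\lambda=1$.
\item The space $L''$ is an orthogonal sum of representations with an extreme $K$-type $\pm\ell$. Here $\ell\ge2-\lambda$, and $\ell\ge3$ if $\lambda=1$. On such a summand $\Lambda=\frac\ell2(1-\frac\ell2)$. It has a model on $L^2(\R_{>0},\frac{d\xi}\xi)$ in which $\mathsf n(x)$ multiplies by $e(\pm x\xi)$, $\mathsf a(y)$ substitutes $y\xi$ for $\xi$, and the $K$-finite vectors are polynomials times $\xi^{\ell/2}e^{-2\pi\xi}$.
\item Let $\k_j=1$. The continuous part of $v\in L_j$ is $\frac1{4\pi}\sum_{m\text{ odd}}\int_\R\langle v,\CE_m(ir)\rangle\CE_m(ir)\,dr$. Here $\CE_m(z)$ is the Eisenstein series of $K$-type $m$ with eigenvalue $\frac14-z^2$ and constant term $\mathbf e(y^{\frac12+z}+\phi_m(z)y^{\frac12-z})e^{im\theta}$. We suppress a sum over an orthonormal basis of the row vectors $\mathbf e$ fixed by $\chi_j(T)$. The series $\CE_{\pm1}(z)$ are holomorphic near $z=0$, and the Maass operators send $\CE_m(z)$ to $(z+\frac{1\pm m}2)\CE_{m\pm2}(z)$.
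\end{enumerate}

\section{The seeds}\label{S:seed}

\subsection{Basic properties}

By \eqref{E:cusp} and \eqref{E:M}, the function $\Phi$ is continuous for $\im(w)\le0$ and $\t-w\in\CS$, holomorphic in the interior, and invariant under $\Ga_\infty$. Put $\fh_j:=0$ if $\k_j\ge1$. If $\k_j<1$, then define
\[
\fh_j(w):=\frac{\k_j-1}{2\pi i}\int_{\R+2i}B_j(z,w)[z-w]^{\k_j-2}dz,\qquad\Psi_j(\t,w):=[\t-w]^{1-\k_j}\fh_j(w).
\]
The function $\fh_j$ is bounded and holomorphic on the lower half-plane, with negative frequencies.

\begin{lemma}\label{L:seed}
We have the following.
\begin{enumerate}
\item The seed satisfies $\partial_w\Phi=A\Phi+\fh^\natural$.
\item The difference $\Phi-B$ has only negative frequencies, and it is $O(|\t-w|^C)$ for $\im(\t)\ge2$.
\item For $|\im(\t)|\le2$ and $\e>0$, we have $\Phi_j(\t,w)\ll|\t-w|^{\s-\frac{\k_j}2-\e}(1+|\t-w|)^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
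First let $\k_j<1$. We differentiate \eqref{E:seed}. The term $\partial_wB_j=(AB)_j$ contributes $(A\Phi)_j$. The quotient of powers has logarithmic derivative $(\k_j-1)\frac{\t-z}{[\t-w][z-w]}$, and so contributes $\fh_j^\natural$. This gives (1). Both $B_j$ and $\Phi_j$ have negative frequencies. Moving the line of integration to $\R+i$ picks up the residue $B_j(\t,w)$, which yields (2). Taking $y_*=3$ gives $\Phi_j\ll|\t-w|^{1-\k_j}$, and (3) follows from $1-\k_j=\s_j-\frac{\k_j}2$.

Now let $\k_j\ge1$. Then (1) is clear, and (2) follows by descending induction on $j$. For (3), write $\zeta:=\t-w$ and $k:=\k_j-\k_l$. By induction, the $l$-th integral in \eqref{E:seed} is
\[
\ll\int_0^\infty v^{\frac k2-1}e^{-\frac vC}(|\zeta|+v)^{\s-\frac{\k_j}2-\frac k2-\e}(1+|\zeta|+v)^Cdv.
\]
This is of the claimed size, since $\s\le\frac{\k_j}2$.
\end{proof}

Part (3) shows that $\CP(\t,s)$ converges absolutely for $\re(s)>1$.

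\subsection{Separating the heights}

For $0<y=y_0<y_1<\dots<y_r<y_{r+1}=1$, put $t_\nu:=\log(y_{\nu+1}/y_\nu)$ and $t:=(t_0,\dots,t_r)$. Given a chain, write $\Theta_\nu:=\Theta_{j_{\nu-1}j_\nu}$.

\begin{lemma}\label{L:scales}
For $0<y<1$, the function $y^{\k_j/2}\Phi_j(x+iy,x-iy)$ is a sum, over chains $j=j_0<\dots<j_r$, of integrals
\[
\int_{y<y_1<\dots<y_r<1}e^{-\sum_{\nu=0}^r\s_{j_\nu}t_\nu}\,\Theta_1(x,y_1)\cdots\Theta_r(x,y_r)\beta_t(x)\,\frac{dy_1}{y_1}\cdots\frac{dy_r}{y_r}.
\]
Here $\beta_t(x+1)=\chi_{j_r}(T)\beta_t(x)$, and the following hold.
\begin{enumerate}
\item Every derivative of $\beta_t$ in $x$ is bounded uniformly in $t$.
\item If $\k_{j_r}\le1$, then $\beta_t$ has only negative frequencies.
\item If $\k_{j_\nu}=1$, then $\beta_t=\beta_t^0+O(e^{-t_\nu})$ in every $C^m$-norm, with $\beta^0_t$ independent of $t_\nu$.
\end{enumerate}
If $\k_j<1$, then the same is true for $\Psi_j$.
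\end{lemma}

\begin{proof}
By \eqref{E:seed} and \eqref{E:M}, $\Phi_j(x+iy,x-iy)$ is a finite sum of terms
\[
i^{r'}\int_{y<y_1<\dots<y_{r'}}\vth_1(x-iy_1)\cdots\vth_{r'}(x-iy_{r'})\fa_{j_{r'}}(m)e(mx)\,K\,dy_1\cdots dy_{r'},
\]
where $K$ does not depend on $x$. If $\k_{j_{r'}}\ge1$, then $K=e^{-2\pi my}\prod_\nu(y+y_\nu)^{-k_\nu}$. Otherwise let $\iota\ge0$ be the first index with $\k_{j_\iota}<1$, and put $\varrho:=1-\k_{j_\iota}$. Then
\[
K=(y+y_\iota)^\varrho\prod_{1\le\nu\le\iota}(y+y_\nu)^{-k_\nu}\cdot\frac1{2\pi i}\int_{\R+2i}e(m\zeta)[\zeta+iy_\iota]^{-\varrho}\prod_{\nu>\iota}[\zeta+iy_\nu]^{-k_\nu}\frac{d\zeta}{iy-\zeta}.
\]
The last integral and its derivative in $y$ are bounded. For $\Psi_j$ we only have to replace $\frac1{iy-\zeta}$ by $(\k_j-1)[\zeta+iy]^{-1}$.

We split the range according to the number $r$ of variables $y_1,\dots,y_{r'}$ that are less than $1$. For $\nu\le r$ we write
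\[
\vth_\nu(x-iy_\nu)\,dy_\nu=y_\nu^{\frac{k_\nu}2}\Theta_\nu(x,y_\nu)\frac{dy_\nu}{y_\nu},\qquad y+y_\nu=y_\nu\left(1+\frac y{y_\nu}\right).
\]
Including the factor $y^{\k_j/2}$, this extracts the power $y^{\s_j}$. For $1\le\nu\le r$, the exponent of $y_\nu$ is $-\frac{k_\nu}2$ if $\k_{j_\nu}\ge1$, it is $\varrho-\frac{k_\nu}2$ if $\nu=\iota$, and it is $\frac{k_\nu}2$ if $\nu>\iota$. In each case it equals $\s_{j_\nu}-\s_{j_{\nu-1}}$, so these powers multiply to the stated exponential. Let $\beta_t$ be the remaining factor, integrated over the variables larger than $1$. Then (1) follows from the exponential decay of the shadows, and (2) from the definition of a datum.

Finally let $\k_{j_\nu}=1$. Then $\beta_t$ depends on $t$ only through $y$, the quotients $y/y_{\nu'}$, and the $y_{\nu'}$ with $\nu'>\nu$. Of these, only $y$ and the $y/y_{\nu'}$ with $\nu'>\nu$ involve $t_\nu$, and they are at most $e^{-t_\nu}$. Replacing them by $0$ defines $\beta_t^0$ and proves (3).
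\end{proof}

\section{Horocycle averages}\label{S:horo}

We call $v\in L_j$ {\it regular} if $C_p(v)<\infty$ for all $p$.

\subsection{One height}

We begin with a single piece of a horocycle.

\begin{lemma}\label{L:one}
There are $\delta>0$ and $p_0\in\N$ such that the following hold for regular $v\in L_j$ and $f(t):=e^{(1-\s_j)t}\CN_\psi U_tv^\perp$, $t\ge0$.
\begin{enumerate}
\item If $\k_j\ne1$, then $f(t)(g)\ll e^{-2\delta t}\Ht(g)\|\psi\|_{C^{p_0}}S_{p_0}(v)$.
\item If $\k_j=1$, then this bound holds with $1+t$ in place of $e^{-2\delta t}$. Moreover, $\int_0^\infty e^{-st}f(t)(g)\,dt$ continues holomorphically to $|s|<\delta$, where it is $\ll\Ht(g)\|\psi\|_{C^{p_0}}C_{p_0}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:Sob} and \eqref{E:comm}, the bounds for $f(t)$ follow from bounds for its $L^2$-norm in terms of $\|\psi\|_{C^1}S_1(v)$. These are trivial if $\s_j>1$, so let $0\le\k_j\le2$. By \eqref{E:comm}, the function $u(t):=\CN_\psi U_tv$ satisfies
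\begin{equation}\label{E:ode}
u''+u'+\Lambda u=e^{-t}\CN_{\psi'}U_tYv.
\end{equation}
By (S1), the fundamental solutions of \eqref{E:ode} on $L'$ have norm $\ll(1+t)e^{-\rho t}$. Thus the component of $u$ in $L'$ is $\ll(1+t)e^{-\rho t}\|\psi\|_{C^1}S_1(v)$.

On a summand of $L''$, the left side of \eqref{E:ode} is $(\partial_t+1-\frac\ell2)(\partial_t+\frac\ell2)u$. By density we may take $v$ to be $K$-finite and $\psi$ to be smooth. The model in (S2) then gives $u,u'=O_{v,\psi}(e^{-\ell t/2})$. As $\ell>1$, we may invert the first factor by integrating from $\infty$, and then the second by integrating from $0$. This gives
\[
\|u\|\ll(1+t)e^{-\min\left(1,\frac\ell2\right)t}\|\psi\|_{C^1}S_1(v),
\]
uniformly in $\ell$. We have proved (1) and the first claim of (2).

Now let $\k_j=1$. Since $\ell\ge3$, the component in $L''$ has a Laplace transform on $\re(s)>-\frac12$. Put $f_0:=e^{t/2}u$. By \eqref{E:ode}, the transform of the component in $L'$ is $(s^2+\Lambda-\frac14)^{-1}$ applied to the $L'$-component of
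\[
b(s):=sf_0(0)+f_0'(0)+\int_0^\infty e^{-\left(s+\frac12\right)t}\CN_{\psi'}U_tYv\,dt.
\]
This is holomorphic for $|s|<\frac14$, with $C_p(b(s))\ll\|\psi\|_{C^{p+1}}C_{p+1}(v)$. For $|s|<\delta$, the resolvent is bounded on the subspace where $\Lambda\ge\frac14+4\delta^2$, and it commutes with $G$. So this part is handled by \eqref{E:Sob}. If $\delta$ is small, then by (S1) and (S3) the rest is
\begin{equation}\label{E:eis}
\frac1{4\pi}\int_{-2\delta}^{2\delta}\frac{\mathcal B(r,s)}{s^2+r^2}dr,\qquad\mathcal B(r,s):=\sum_{m\text{ odd}}\langle b(s),\CE_m(i\bar r)\rangle\CE_m(ir).
\end{equation}

We claim that $\CE_m(z)\ll|m|^C\Ht^{3/4}$ for $|z|\le3\delta$. The Maass operators show that all $\CE_m$ are holomorphic for $|z|\le4\delta$. They also give $\phi_{m+2}(z)=\frac{m+1-2z}{m+1+2z}\phi_m(z)$ for $m\ge1$, and similarly for $m\le-1$. Hence $\phi_m(z)\ll|m|$. Subtract from $\CE_m(z)$ its constant term, cut off smoothly to a neighborhood of the cusp. The remainder is a holomorphic $L_j$-valued function of $z$, and its image under $\Lambda-\frac14+z^2$ has norm $O(|m|)$. As $\Lambda$ is self-adjoint, the remainder has norm $\ll|m|/|\im(z^2)|$. The logarithm of this norm is subharmonic, and $\log|\im(z^2)|$ is integrable on $|z|=4\delta$. Thus the norm is $O(|m|)$ for $|z|\le3\delta$. Derivatives of $\CE_m$ are combinations of neighboring $\CE_{m'}$, so the local form of \eqref{E:Sob} gives the claim.

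Since $\Ht^{3/4}$ is integrable and the $K$-type $m$ of $b(s)$ is $\ll|m|^{-p}C_p(b(s))$, the function $\mathcal B(r,s)$ is holomorphic for $|r|\le3\delta$ and obeys the required bound. We move the path in \eqref{E:eis} to the upper semicircle. The new integral is holomorphic for $|s|<\delta$, and the residue contributes $\frac1{4s}\mathcal B(is,s)$. It remains to show that $\langle b(0),\CE_m(0)\rangle=0$.

For a smooth $\CE$ with $\Lambda\CE=\frac14\CE$ and integrable derivatives, the computation behind \eqref{E:ode} gives
\begin{equation}\label{E:lim}
\left\langle\frac v2-Hv,\CE\right\rangle+\int_0^\infty e^{-\frac t2}\langle U_tYv,X\CE\rangle\,dt=\lim_{t\to\infty}\frac d{dt}\left(e^{\frac t2}\langle U_tv,\CE\rangle\right).
\end{equation}
For $\CE=\CN_\psi^*\CE_m(0)$, the left side is $\langle b(0),\CE_m(0)\rangle$. In the left side we may expand $v$ and $\CE$ into $K$-types. So we may assume that $v$ is $K$-finite and $\CE=\CE_{m'}(0)$. By (S3), $\CE_1(0)$ and $\CE_{-1}(0)$ are lowest and highest weight vectors. Therefore $\langle U_tv,\CE\rangle$ is a $K$-finite matrix coefficient of a limit of discrete series, that is, a polynomial in $\tanh(\frac t2)$ divided by $\cosh(\frac t2)$. The limit in \eqref{E:lim} is thus zero.
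\end{proof}

\subsection{Norms that can be iterated}

The derivatives of $U_tv$ along $X$ grow with $t$. To iterate Lemma \ref{L:one} without loss, we use norms which only see averages in that direction. Define
\[
\|\Xi\|_{p,m}:=\sup|\CN_\psi\mathcal D\Xi(g)|,\qquad\|\Xi\|'_{p,m}:=\sup\frac{|\CN_\psi\mathcal D\Xi(g)|}{\Ht(g)}.
\]
The suprema run over $g\in G$, over $\psi$ with $\|\psi\|_{C^m}\le1$, and over monomials $\mathcal D$ in $H$ and $Y$ of degree at most $p$.

\begin{lemma}\label{L:rough}
We have $\|\Xi\Theta_{jl}\|_{p,m}\ll\|\Xi\|'_{p,m}$. Moreover, for all $p$ and $m$ there is an $m'$ such that, for regular $\Xi\in L_j$,
\[
e^{(1-\s_j)t}\left\|U_t\Xi^\perp\right\|'_{p,m'}\ll\|\Xi\|_{p+p_0,m}\cdot\begin{cases}e^{-2\delta t}&\text{if }\k_j\ne1,\\1+t&\text{if }\k_j=1.\end{cases}
\]
If $\k_j=1$, then $\int_0^\infty e^{(\frac12-s)t}U_t\Xi^\perp dt$ continues holomorphically to $|s|<\delta$ with values in the completion for $\|\cdot\|'_{p,m'}$, and there its norm is $\ll\|\Xi\|_{p+p_0,m}$.
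\end{lemma}

\begin{proof}
For the first claim, we apply the Leibniz rule and absorb the derivatives of $\Theta_{jl}$, evaluated at $g\,\mathsf n(x)$, into $\psi$. Their decay compensates for $\Ht(g)$.

For large $k$ we may write $\delta_0=\omega_0+\omega_1^{(k)}$, with $\omega_0,\omega_1\in C^{m+p+p_0}$ supported in $(-1,1)$. Indeed, take for $\omega_1$ a smooth cutoff of $\max(x,0)^{k-1}/(k-1)!$. With $v_\nu:=\CN_{\omega_\nu}\Xi$, we obtain from \eqref{E:comm} that
\[
\Xi=v_0+(-X)^kv_1,\qquad C_{p+p_0}(v_\nu)\ll\|\Xi\|_{p+p_0,m}.
\]
We now move the factors $X$ to the left and $\mathcal D$ to the right. This writes $\CN_\psi\mathcal DU_t\Xi^\perp$ as a finite linear combination of terms $e^{-at}\CN_{\psi^{(b)}}U_t(\mathcal D'v_\nu)^\perp$, with $a\in\N_0$, $b\le k$, and $\deg(\mathcal D')\le p$. Lemma \ref{L:one} applies to each of them, with $m':=k+p_0$. For $a\ge1$ the Laplace transform converges on $\re(s)>-1$. All bounds are uniform in $g$ and $\psi$, so the continuation holds in norm.
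\end{proof}

\subsection{Several heights}

For smooth $\vp\in L_j$ of polynomial growth and large $\re(s)$, define
\[
\CI_j(\vp,s):=\int_0^1\int_0^1\vp(x,y)\,y^{\frac{\k_j}2+s}\Phi_j(x+iy,x-iy)\frac{dx\,dy}{y^2}.
\]
We call $\vp$ {\it admissible} if, for every chain $j=j_0<\dots<j_r$, every product of $\vp$ with right translates of $\Theta_1,\dots,\Theta_r$ is orthogonal to $E_{j_r}^+$.

\begin{lemma}\label{L:adm}
A function $\vp\in L_j$ is admissible if $\k_j<1$, if $\vp$ has $K$-type $-\k_j$, or if $\vp$ is the Poincar\'e series of a compactly supported function on $\widetilde\Ga_\infty\backslash G$ with only negative frequencies. If $\vp$ has $K$-type $2-\k_j$, then $\vp-\vp^+$ is admissible.
\end{lemma}

\begin{proof}
If $\k_j<1$, then $E_{j_r}^+=0$. If $\vp$ has $K$-type $-\k_j$, then the product has $K$-types $\le-\k_{j_r}-2r$, and these do not occur in $E^+_{j_r}$. For $K$-type $2-\k_j$ this argument works if $r\ge1$, and the case $r=0$ is clear. For a Poincar\'e series we unfold the inner product with an element of $E_{j_r}^+$. The resulting integrand has only negative frequencies, so its integral over $x$ vanishes.
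\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{P:main}
There is a $p\in\N$ with the following property. If $\vp\in L_j$ is regular and $\vp-\vp^+$ is admissible, then $\CI_j(\vp-\vp^+,s)$ continues holomorphically to $\Omega$, where it is $O(C_p(\vp))$. This bound is locally uniform in $s$, and uniform if no weight equals $1$. If $\k_j\ne1$, then $C_p$ may be replaced by $S_p$. If $\k_j<1$, then $\Phi_j$ may be replaced by $\Psi_j$.
\end{proposition}

\begin{proof}
Since $y=e^{-t_0-\dots-t_r}$, Lemma \ref{L:scales} expresses $\CI_j(\vp-\vp^+,s)$ as a sum of integrals
\begin{equation}\label{E:multi}
\int_{(0,\infty)^{r+1}}\prod_{\nu=0}^re^{(1-\s_{j_\nu}-s)t_\nu}\int_0^1(U_{t_r}\Xi_r)(\mathsf n(x))\beta_t(x)\,dx\,dt,
\end{equation}
where $\Xi_0:=\vp-\vp^+$ and $\Xi_{\nu+1}:=(U_{t_\nu}\Xi_\nu)\Theta_{\nu+1}$.

We claim that the integral over $x$ does not change if we replace $\Xi_\nu$ by $\Xi_\nu^\perp$, successively for $\nu=0,\dots,r$. Suppose first that $\k_{j_\nu}\ge1$. Then all earlier weights exceed $1$, and by induction the earlier replacements have changed nothing. So $\Xi_\nu$ is a right translate of a product as in the definition of admissibility, and $\Xi_\nu^+=0$. Suppose next that $\k_{j_\nu}\le1$. Then $\Xi_\nu^-$ has frequencies $\le0$. In \eqref{E:multi} it is multiplied by translates of $\Theta_{\nu+1},\dots,\Theta_r$ and by $\beta_t$, all of which have negative frequencies. Hence it contributes zero. This proves the claim.

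After these replacements we apply Lemma \ref{L:rough} $r+1$ times, starting from $\Xi_0^\perp=\vp^\perp$. Each step costs $p_0$ derivatives and increases the second index of the norm. The latter is harmless, by Lemma \ref{L:scales} (1) and a partition of unity in $x$. Thus the integrand of the $t$-integral is
\[
\ll C_p(\vp)\,e^{-\re(s)(t_0+\dots+t_r)}\prod_{\k_{j_\nu}\ne1}e^{-2\delta t_\nu}\prod_{\k_{j_\nu}=1}(1+t_\nu).
\]
This settles all chains which avoid the weight $1$, and it gives holomorphy on $\re(s)>0$ for the others.

A chain contains at most one index $\nu$ with $\k_{j_\nu}=1$. In that case we use Lemma \ref{L:scales} (3). The error term gives an integral that converges for $\re(s)>-\delta$. In the term with $\beta_t^0$ we first integrate over $t_\nu$ and continue the result to $|s|<\delta$ by Lemma \ref{L:rough}. The later operators are bounded, and the other integrals converge as before.

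If $\k_j\ne1$, then we may use Lemma \ref{L:one} (1) directly in the first step, which gives $S_p(\vp)$. The proof for $\Psi_j$ is identical.
\end{proof}

\section{Poincar\'e series}\label{S:P}

In this section we prove Theorem \ref{T:P}.

\subsection{Analytic continuation}

Let $f(\t,\theta)$ be a smooth row vector which has period $\pi$ in $\theta$, has compact support in $y$, and satisfies $f(\t+1,\theta)=f(\t,\theta)\chi_j(T)^{-1}$. Let $\widetilde f:=f(x+iy,\theta)e^{-i\k_j\theta}$ and
\[
\vp_f(g):=\sum_{\g\in\widetilde\Ga_\infty\backslash\widetilde\Ga}\widetilde f(\g g)\chi_j(\g).
\]
This is a regular element of $L_j$. Put $\theta_\g:=\arg(c\t+d)$. The substitution $\t\mapsto\g^{-1}\t$ in each double coset gives
\begin{multline}\label{E:unfold}
\int_{\Ga_\infty\backslash\HH}\sum_{\g\in\Ga_\infty\backslash\Ga}f(\t,\theta_\g)\im(\g\t)^s(\Phi|\g)_j(\t,\bar\t)\,y^{\frac{\k_j}2}\frac{dx\,dy}{y^2}\\
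=\CI_j(\vp_f,s)+\int_1^\infty\int_0^1\vp_f(x,y)\,y^{\frac{\k_j}2+s}\Phi_j(\t,\bar\t)\frac{dx\,dy}{y^2}.
\end{multline}
The last term is entire. If $f$ does not depend on $\theta$, then $\vp_f$ has $K$-type $-\k_j$. Lemma \ref{L:adm} and Proposition \ref{P:main} therefore continue $\CP_j(\t,s)$ to $\Omega$.

If $f$ is supported in $y>1$, then the last term in \eqref{E:unfold} is the contribution of $\g=1$. Hence $\CP_j(\t,0)-\Phi_j(\t,\bar\t)$ grows polynomially as $y\to\infty$, in the sense of distributions. For $\k_j\ne1$ we can say more. Take $f=\omega(\frac yN)\mathbf e$, with $\omega\in C_c^\infty((1,2))$ and $\mathbf e$ fixed by $\chi_j(T)$. Then $S_p(\vp_f)\ll N^{-1/2}$, so that
\begin{equation}\label{E:const}
\int_{\Ga_\infty\backslash\HH}\omega\left(\frac yN\right)\mathbf e\,\big(\CP_j(\t,0)-\Phi_j(\t,\bar\t)\big)\,y^{\frac{\k_j}2}\frac{dx\,dy}{y^2}\ll N^{-\frac12}.
\end{equation}

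\subsection{The differential equation}

We have $\partial_{\bar\t}\log\im(\g\t)=\frac i{2y}e^{2i\theta_\g}$. Thus Lemma \ref{L:seed} (1) gives
\begin{equation}\label{E:dbar}
\partial_{\bar\t}\CP_j=(A(\t,\bar\t)\CP)_j+\frac{is}{2y}\CQ_j+(2y)^{-\k_j}\CK_j,
\end{equation}
where
\[
\CQ_j(\t,s):=\sum_\g e^{2i\theta_\g}\im(\g\t)^s(\Phi|\g)_j(\t,\bar\t),\qquad\CK_j(\t,s):=\sum_\g\im(\g\t)^s(\fh|\g)_j(\bar\t).
\]

\begin{lemma}\label{L:h}
The last two terms of \eqref{E:dbar} continue holomorphically to $\Omega$. At $s=0$ their sum is $(2y)^{-\k_j}h_j(\bar\t)$, with $h_j$ as in the definition of $\CH$.
\end{lemma}

\begin{proof}
First let $\k_j<1$. All test functions are admissible, so $\CQ_j$ is holomorphic on $\Omega$ and $s\CQ_j$ vanishes at $s=0$. Moreover,
\[
(2y)^{1-\k_j}\CK_j=\sum_\g e^{2i\theta_\g}\im(\g\t)^s\,\Psi_j|\g,\qquad(2y)^{2-\k_j}\partial_\t\CK_j=-is\sum_\g\im(\g\t)^s\,\Psi_j|\g.
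\]
Both series continue to $\Omega$ by Proposition \ref{P:main}. Hence $\CK_j(\t,0)$ is an antiholomorphic modular form of polynomial growth. In the analogue of \eqref{E:const}, a non-zero constant term would contribute $\asymp N^{-\k_j/2}$, which is too large. So $\CK_j(\t,0)$ is a cusp form.

Now let $\k_j\ge1$, so that $\CK_j=0$. The test functions $\vp$ for $\CQ_j$ have $K$-type $2-\k_j$. Thus $s\,\CI_j(\vp-\vp^+,s)$ is holomorphic on $\Omega$ and vanishes at $0$. The function $\vp^+$ is the lift of a square-integrable holomorphic form $f^+$ of weight $2-\k_j$. Put $\mathcal J(y):=\int_0^1f^+(\t)\Phi_j(\t,\bar\t)\,dx$. Then $\mathcal J'(y)=-2i\int_0^1f^+(A\Phi)_j\,dx$, and integration by parts yields
\[
s\,\CI_j(\vp^+,s)=s\int_0^1y^{s-1}\mathcal J(y)\,dy=\mathcal J(1)+2i\sum_{l>j}2^{\k_l-\k_j}\CI_l(\vp^+\Theta_{jl},s).
\]
Each $\vp^+\Theta_{jl}$ is regular of $K$-type $-\k_l$, so the right side is holomorphic on $\Omega$. Hence $s\CQ_j$ is holomorphic there, and its value at $0$ is a linear functional of $\vp^+$. Since $\vp^+$ lies in a finite-dimensional space, this functional is the inner product with a fixed square-integrable holomorphic form. This is the claim.
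\end{proof}

By Lemma \ref{L:h}, $\CP(\t,0)$ solves $\partial_{\bar\t}\CP=A\CP+h^\natural$, and in particular it is smooth. The function
\[
F_\fp(\t):=M(\t,\bar\t)^{-1}\CP(\t,0)-\int_{-i\infty}^{\bar\t}M(\t,u)^{-1}h^\natural(\t,u)\,du
\]
is then holomorphic, and $\widehat F_\fp(\t,\bar\t)=\CP(\t,0)$ by \eqref{E:var}. The holomorphic function $\widehat F_\fp|\g-\widehat F_\fp$ vanishes for $w=\bar\t$, hence identically. As $M^{-1}B=\fp$, Lemma \ref{L:seed} (2) and the growth of $\CP-\Phi$ show that $F_\fp-\fp$ grows polynomially. So it contains no negative power of $q$. This proves Theorem \ref{T:P} (1).

\subsection{Completeness}\label{SS:complete}

Filter $\CH$ by the conditions that $\widehat F_l=0$ for all $l>j$. The map $\widehat F\mapsto\widehat F_j$ embeds the $j$-th quotient into the space $\CH$ for the single weight $\k_j$. It takes the Poincar\'e series of a datum supported in the $j$-th component to the corresponding Poincar\'e series for that weight. So it suffices to prove Theorem \ref{T:P} (2) for $D=0$, and we drop the index.

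A form without principal part is determined by $h$ up to $M_\k(\chi)$, and $h$ lies in a finite-dimensional space. This gives the second assertion.

Given $F\in\CH$, let $\fp$ be its principal part, together with its constant term if $\k>1$. Then $F-F_\fp$ has no principal part. If $\k>1$, then by \eqref{E:const} it has no constant term either. We replace $F$ by this difference. By Stokes' Theorem, the squared Petersson norm of $h$ is a multiple of
\[
\lim_{y\to\infty}\int_0^1h(\bar\t)^*\widehat F(\t,\bar\t)\,dx.
\]
This limit vanishes, because $h$ is cuspidal if $\k\le1$ and $\widehat F\to0$ if $\k>1$. Thus $h=0$ and $F\in M_\k(\chi)$, which finishes the case $\k\le1$.

If $\k>1$, then $F$ is a cusp form. By the same argument, so is $F_{\fa q^m}$ for $m>0$. Let $f=\sum a_f(m)q^m$ be a cusp form. Unfolding gives
\[
\langle\CP(\cdot,s),f\rangle=\Ga(\k+s-1)(4\pi m)^{1-\k-s}\langle\fa,a_f(m)\rangle.
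\]
This persists at $s=0$ by Proposition \ref{P:main}, since the lift of $f$ is a $C_p$-limit of compactly supported functions. Hence the $F_{\fa q^m}$ span the cusp forms, and Theorem \ref{T:P} is proved.

\section{The exact formulas}\label{S:R}

\subsection{Proof of \eqref{E:exact}}

Let $\fm(\t)=(\fm_l(\t))_l$ be $e(-n\t)\Pi_n$ times the $j$-th block row of $M(\t,\bar\t)^{-1}$. It has only negative frequencies. By \eqref{E:var} and Lemma \ref{L:seed} (2),
\begin{equation}\label{E:coef}
a_j(n)=\int_0^1\fm(\t)\CP(\t,0)\,dx,\qquad\fa_j(n)=\int_0^1\fm(\t)\Phi(\t,\bar\t)\,dx.
\end{equation}
Choose $\omega\in C_c^\infty((1,2))$ with integral $1$. Let $\omega_P$, $P=1,2,4,\dots$, be a smooth dyadic partition of unity on $\R$. With $z:=\t+\frac dc$, define
\[
Z_P(s,s'):=\sum_{c\ge1}\frac1{c^{2s}}\sum_{d\,(\mathrm{mod}\,c)^*}\int_1^2\int_\R\omega(y)\omega_P(\re(z))\left(\frac y{|z|^2}\right)^{s'}\fm(\t)(\Phi|\g)(\t,\bar\t)\,dx\,dy.
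\]
We only need $s'=s$ and $s'=0$. For large $\re(s)$, unfolding gives
\begin{equation}\label{E:Hecke}
\sum_PZ_P(s,s)=\int_1^2\int_0^1\omega(y)\fm(\t)\big(\CP(\t,s)-y^s\Phi(\t,\bar\t)\big)\,dx\,dy.
\end{equation}

\begin{lemma}\label{L:Z}
For $\re(s)\ge2$ and every $k$, we have $Z_P(s,s')\ll_kP^{-k}$, uniformly in $s$ and locally uniformly in $s'$. Moreover, $\sum_PZ_P(s,0)=\sum_cR_{j,c}(n)c^{-2s}$.
\end{lemma}

\begin{proof}
By \eqref{E:var}, we have $\fm(\t)(\Phi|\g)(\t,\bar\t)=e(-n\t)\Pi_n(f_1+f_2)$, where
\[
f_1:=\chi_j(\g)^{-1}(cz)^{-\k_j}\Phi_j\left(\frac ac-\frac1{c^2z},\frac ac\right),\qquad f_2:=\int_{-i\infty}^{\bar\t}\left(M^{-1}(\fh|\g)^\natural\right)_j(\t,u)\,du.
\]
The function $f_1$ extends holomorphically to $z\in\CS$ with $|z|\ge\frac12$. There Lemma \ref{L:seed} (3) gives
\begin{equation}\label{E:triv}
f_1\ll c^{-2\s+\e}|z|^C.
\end{equation}
By Cauchy's estimates, each derivative in $x$ gains a factor $|z|^{-1}$. Repeated integration by parts against $e(-n\t)$ then gives $O(P^{-k})$, uniformly in $\g$. After enough integrations by parts we may also sum over $P$ and deform the line to $\mathcal C$. For $s'=0$ this yields the summand in \eqref{E:R}.

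For $u=\bar\t-iv$, the integrand of $f_2$ is $O((y+v)^{-2})$. This remains true if $\t$ and $\bar\t$ are replaced by $x+iy$ and $x-iy$ with $\im(x)\le0$. So $f_2$ extends to a holomorphic function of $x$ in the lower half-plane, bounded uniformly in $\g$. Thus $e(-n\t)f_2$ is bounded, with Fourier transform supported in $(-\infty,-n]$. It therefore has bounded antiderivatives of all orders, and its integral against a smooth bump of width $P$ is $O(P^{-k})$. Applying this also to $\sum_{P'\le P}\omega_{P'}$, we see that $f_2$ contributes nothing to $\sum_PZ_P(s,0)$.
\end{proof}

On the other hand, $Z_P(s,s')$ is the sum over $l$ of the left sides of \eqref{E:unfold}, with $l$ in place of $j$ and with $f$ running over the rows of
\[
\omega(y)\omega_P(y\cot(\theta))\left(\frac{\sin^2(\theta)}y\right)^{s'-s}y^{2-\frac{\k_l}2}\fm_l(\t).
\]
These functions are smooth and have only negative frequencies. By Lemma \ref{L:adm} and Proposition \ref{P:main}, both $Z_P(s,s)$ and $Z_P(s,0)$ continue to $\Omega$ and are $O(P^C)$ on compact sets. The two-constants theorem and Lemma \ref{L:Z} improve this to $O(P^{-k})$ on compact sets, for every $k$. Hence $\sum_PZ_P(s,s)$ and $\sum_PZ_P(s,0)$ are holomorphic on $\Omega$, and they agree at $s=0$. Now \eqref{E:exact} follows from \eqref{E:coef}, \eqref{E:Hecke}, and Lemma \ref{L:Z}.

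\subsection{Convergence}

Suppose that no weight equals $1$. Then $Z_P(s,0)\ll P^C(1+|s|)^C$ throughout $-\delta<\re(s)\le2$. By the three lines theorem, $\sum_cR_{j,c}(n)c^{-2s}$ grows polynomially in $-\frac\delta2\le\re(s)\le2$. Mellin inversion gives \eqref{E:smooth}. If $W=1$ on $[0,1]$ and $W$ is supported in $[0,2]$, then the error is $O(N^{-\delta}\|W\|_{C^m})$ for some fixed $m$.

We let $W$ fall from $1$ to $0$ on $[1,1+N^{-\delta'}]$, with $\delta'>0$ small. Ordinary convergence then follows once we know that
\begin{equation}\label{E:short}
\sum_{N<c\le N+N^{1-\delta'}}|R_{j,c}(n)|\to0.
\end{equation}
In case (1) we have $\s\ge1$. So \eqref{E:triv} gives $R_{j,c}(n)\ll c^{-1+\e}$, which implies \eqref{E:short}.

We turn to case (2). Choose a multiple $Q$ of $24$ which is a common level for the representations. Write $c=c_1c_2$ with $c_1\mid Q^\infty$ and $\gcd(c_2,Q)=1$. By the formula for the eta-multiplier \cite[Chapter 4]{Kn2}, for fixed $c$ the matrix $\chi_l(\g)$ is $(\frac d{c_2})$ times a function of $a,d$ modulo $Qc_1$. The Chinese Remainder Theorem and the bounds of Weil and Sali\'e \cite[Chapters 11 and 12]{IK} give, for $m_1,m_2\in\frac1Q\Z$,
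\begin{equation}\label{E:Weil}
\sum_{\substack{a,d\,(\mathrm{mod}\,Qc)\\ad\equiv1\,(\mathrm{mod}\,c)}}\chi_l(\g)^{-1}e\left(\frac{m_1a+m_2d}c\right)\ll c_1^{\frac12}c^{\frac12+\e}\gcd(Qm_1,Qm_2,c)^{\frac12}.
\end{equation}

The Fourier coefficients in $\alpha$ of a unary theta function $\vth_\nu(\alpha-iv)$ of weight $\frac32$ have absolute sum $\ll v^{-1}e^{-v/C}$. We restrict \eqref{E:M} to $v_1\ge c^{-4}$ and use \eqref{E:cusp} for the rest. It follows that, uniformly for $\zeta\in\CS$ with $|\zeta|\ge1$, the matrix $M(\alpha+\zeta,\alpha)^{\pm1}$ is $O(c^{-1})$ plus a Fourier series in $\alpha$ whose coefficients have absolute sum $O(c^\e)$.

The shadows only connect weights that differ by $\frac12$. So we may assume that all weights are at most $\frac12$, or that all are at least $\frac32$. In the first situation, \eqref{E:seed} gives
\[
R_{j,c}(n)\ll c^{\k_j-2}\sup_{\zeta\in\R+2i}\left|\sum_de\left(\frac{nd}c\right)\Pi_n\chi_j(\g)^{-1}B_j\left(\frac ac+\zeta,\frac ac\right)\right|.
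\]
We expand $B=M\fp$ and apply \eqref{E:Weil} with $m_2=n$. In the second situation $\fh=0$. Letting $w\to-\frac dc$ in \eqref{E:var} shows that
\[
f_1=\sum_{l\ge j}\left(M^{-1}\right)_{jl}\left(z-\frac dc,-\frac dc\right)\chi_l(\g)^{-1}(cz)^{-\k_l}\fp_l\left(\frac ac-\frac1{c^2z}\right).
\]
We expand $M^{-1}$ and apply \eqref{E:Weil} with $m_1\ne0$ an exponent of $\fp$. In both situations we obtain $R_{j,c}(n)\ll c_1^{1/2}c^{-1+\e}$. There are $O(N^\e)$ possible values of $c_1$, so the sum in \eqref{E:short} is $\ll N^\e(N^{-\delta'}+N^{-1/2})$. This completes the proof of Theorem \ref{T:R}.

\subsection{Bessel functions}

We next verify \eqref{E:Bessel} and \eqref{E:BesselJ}, using Hankel's formula
\begin{equation}\label{E:Hankel}
\int_{\mathcal C}[z]^{-k}e(-nz)\,dz=\frac{2\pi(2\pi n)^{k-1}}{\Ga(k)}.
\end{equation}
Let $\varrho:=1-\k_j>0$. We insert $\mu_{j,\alpha}$ into \eqref{E:seed}, where the double integral converges absolutely. For $\xi\ge0$ we move the line upwards and get $0$. For $\xi<0$ we expand the Cauchy kernel and use \eqref{E:Hankel}. This gives
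\[
\Phi_j(\alpha+\zeta,\alpha)=\int_{\xi<0}\sum_{m\ge0}\frac{(2\pi|\xi|)^{\varrho+m}[\zeta]^{\varrho+m}}{\Ga(\varrho+m+1)}\,d\mu_{j,\alpha}(\xi).
\]
We put $\zeta=-\frac1{c^2z}$ and apply \eqref{E:Hankel} termwise in \eqref{E:R}. The result is the power series of $I_\varrho$, which gives \eqref{E:Bessel}.

If all weights are at least $1$, then $\Phi=B$. For $\k_j>1$ we may replace $\mathcal C$ by $\R+i$ and interchange the integrals. For $\k_j=1$ the measure $\mu_{j,\alpha}$ has finite support. Expanding $e(-\frac\xi{c^2z})$ and using \eqref{E:Hankel} gives \eqref{E:BesselJ}.

\subsection{Proof of Corollary \ref{C:small}}

The difference $F-F_\fp\in\CH$ has no principal part. We apply the Stokes argument of Subsection \ref{SS:complete} for $j=D,D-1,\dots$. It shows that the components of negative weight vanish and that a component of weight $0$ is constant. If $\k_0=\frac12$ and the system is arithmetic, then there are no other components with $j>0$. So the top component belongs to the space $\CH$ for the single weight $\frac12$, and the same argument places it in $M_{1/2}(\chi_0)$. Both claims now follow from Theorem \ref{T:R}. \qed

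\end{document}
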